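\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{lem}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\title{The critical ignition temperature for quenching by gravity\\ in a reactive Burgers--Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study localized flames in the reactive Burgers--Boussinesq system
\[
\left\{
\begin{aligned}
&T_t+uT_x=T_{xx}+f(T),\quad &(t,x)\in(0,\infty)\times\R,\\
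&u_t+uu_x=\nu u_{xx}+\rho T,\quad &(t,x)\in(0,\infty)\times\R,
\end{aligned}
\right.
\]
where $T$ is the temperature, $u$ is the velocity, and $f$ is a reaction with ignition temperature $\theta$. Simulations of Constantin, Roquejoffre, Ryzhik and Vladimirova indicate that above a critical gravity $\rho$ every flame is extinguished, however wide it is. We show that this is true when $\theta>1/9$ and false when $\theta<1/9$, for every viscosity $\nu>0$ and every shape of $f$. For $\theta<1/9$, wide flames survive under any gravity and fill an explicit interval of length of order $\rho t^2$, whose endpoints are sharp as $\rho\to\infty$. The main tool is a form of Newton's law for conditioned backward diffusions, which holds although $T$ and $u$ diffuse at different rates.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the long time fate of localized flames governed by
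\begin{equation}\label{main}
\begin{cases}
T_t+uT_x=T_{xx}+f(T),\quad &(t,x)\in(0,\infty)\times\R,\\
u_t+uu_x=\nu u_{xx}+\rho T,\quad &(t,x)\in(0,\infty)\times\R,
\end{cases}
\end{equation}
where $\nu$ and $\rho$ are positive constants. Here $T(t,x)\in[0,1]$ is the temperature of a premixed reacting fluid and $u(t,x)$ is its velocity. The constant $\nu$ is the Prandtl number, and $\rho$ measures gravity, which pushes hot fluid to the right. The reaction $f$ is switched off below an ignition temperature $\theta$. The system was introduced in \cite{CRRV} as a simple model of a flame that is carried by a flow of its own making.

A flow can put out a flame by stretching it until diffusion cools it below $\theta$. Without flow, wide flames always spread \cite{Kanel}. For prescribed incompressible flows, quenching was studied in \cite{CKR1,KZ} for shear flows and in \cite{FKR} for cellular flows. In these works the flow amplitude needed for quenching grows with the width of the flame. For buoyancy-driven flows, see \cite{BCR,CKR2} on fronts in the reactive Boussinesq equations, and \cite{AHR,BH,Hol} on fronts in one-dimensional Burgers--FKPP models. In the latter models the velocity stays bounded.

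\medskip

The closest earlier work is that of Constantin, Roquejoffre, Ryzhik and Vladimirova \cite{CRRV}. Their simulations of \eqref{main} show three regimes.
\begin{itemize}
\item For weak gravity, the solution splits into a traveling wave and an accelerating shock, which move in opposite directions.
\item For stronger gravity, a wave fan, a combustion wave and a shock all move in the same direction.
\item Beyond a second critical gravity, the fan overtakes the shock and the flame dies, whatever its initial width.
\end{itemize}
They prove that the three building blocks exist and assemble them into asymptotic solutions. They also prove a quenching result that does not depend on the size of the hot region.

We determine when the second critical gravity exists for the Cauchy problem. It is finite if $\theta>1/9$ and infinite if $\theta<1/9$ (Theorem \ref{thm-critical}). We also locate the surviving flames on the scale $\rho t^2$ (Theorems \ref{thm-lower} and \ref{thm-upper}). To our knowledge, neither the dichotomy nor the quadratic acceleration had been proved for the Cauchy problem. We do not use the quenching result of \cite{CRRV} and have not compared its hypotheses with ours in detail, so it may overlap with Theorem \ref{thm-critical}(1) for some values of $\theta$.

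\subsection{Notations and definitions}

Throughout, $\theta\in[0,1)$, and $f:[0,1]\to[0,\infty)$ is Lipschitz with constant $\Lambda$ and satisfies
\begin{equation}\label{f}
f=0\ \text{ on }[0,\theta]\cup\{1\},\qquad f>0\ \text{ on }(\theta,1).
\end{equation}
The case $\theta=0$ includes the Fisher--KPP reaction. The fluid starts from rest:
\begin{equation}\label{data}
u(0,\cdot)=0,\qquad T(0,\cdot)=T_0,\qquad 0\le T_0\le1,\qquad T_0\ \text{measurable with compact support}.
\end{equation}
A solution is \emph{quenched} if $T(t,\cdot)\le\theta$ on $\R$ at some time $t$. By the maximum principle the reaction is then off at all later times. The \emph{critical gravity} is
\[
\rho^*(f,\nu):=\inf\big\{\rho_0>0\ \big|\ \text{for all }\rho\ge\rho_0,\text{ every solution of \eqref{main}, \eqref{data} is quenched}\big\},
\]
with $\inf\emptyset=\infty$.

For $k\in[0,1)$ let
\[
F_k(\xi):=k+\sqrt{2(1-k)(\xi-k/2)_+}\,,
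\]
and for $k\in[0,1/9]$ let
\[
\xi^*(k):=\frac{1+3k+\sqrt{(1-k)(1-9k)}}{16}.
\]
Note that $k/2<\xi^*(k)\le\xi^*(0)=1/8$. If $\xi=k/2+(1-k)\mu^2/2$ with $\mu\ge0$, then
\[
4\xi-F_k(\xi)=2(1-k)\mu^2-(1-k)\mu+k.
\]
This quadratic in $\mu$ has discriminant $(1-k)(1-9k)$. Hence
\begin{equation}\label{algebra}
\begin{cases}
\text{if }k>1/9:& F_k(\xi)<4\xi\ \text{ for all }\xi>k/4;\\
\text{if }k<1/9:& F_k(\xi)<4\xi\ \text{ for }\xi>\xi^*(k),\quad F_k(\xi)>4\xi\ \text{ for $\xi$ slightly below }\xi^*(k).
\end{cases}
\end{equation}

\subsection{Main results, physical interpretations, and techniques}

The first theorem bounds the burning zone from below.

\begin{tm}[Lower bound of the burning zone]\label{thm-lower}
Let $\theta<1/9$, and let $\rho,\nu>0$ be arbitrary. For every small $\eps>0$ there is $L>0$ such that, if $T_0=1$ on $[0,L]$, then for all large $t$,
\[
T(t,x)\ge1-\eps\qquad\text{whenever}\qquad \frac\theta2+\eps\le\frac{x}{\rho t^2}\le\xi^*(\theta)-\eps .
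\]
\end{tm}

The second theorem shows that this interval is optimal for strong gravity.

\begin{tm}[Upper bound of the burning zone]\label{thm-upper}
Let $\nu>0$ and $\eps>0$.
\begin{itemize}
\item[(1)] For all $\theta\in[0,1)$ and $\rho>0$, every solution of \eqref{main}, \eqref{data} satisfies
\[
\lim_{t\to\infty}\ \sup_{x\ge(1/8+\eps)\rho t^2}T(t,x)=0 .
\]
\item[(2)] If $0<\theta<1/9$, there is $\rho_\eps=\rho_\eps(\theta,\Lambda,\nu)$ such that for $\rho\ge\rho_\eps$, every solution satisfies
\[
\sup_{x\le(\theta/2-\eps)\rho t^2}T(t,x)\le\theta\ \text{ for large }t,
\qquad
\lim_{t\to\infty}\ \sup_{x\ge(\xi^*(\theta)+\eps)\rho t^2}T(t,x)=0 .
\]
\end{itemize}
\end{tm}

\begin{rk}
\begin{itemize}
\item[(1)] For $0<\theta<1/9$ and strong gravity, both edges of a wide flame accelerate to the right and the flame never dies. On the scale $\rho t^2$ this is the motion in the second regime of \cite{CRRV}. For such $\theta$ it persists for arbitrarily large $\rho$.
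\item[(2)] For $\theta=0$, the two theorems place the leading edge of a wide flame within $\eps\rho t^2$ of $\rho t^2/8$, for all $\rho$ and $\nu$.
\end{itemize}
\end{rk}

The last theorem is the main result.

\begin{tm}[Critical ignition temperature]\label{thm-critical}
Let $\nu>0$.
\begin{itemize}
\item[(1)] If $\theta>1/9$, then $\rho^*(f,\nu)<\infty$, with a bound that depends only on $\theta$, $\Lambda$ and $\nu$.
\item[(2)] If $\theta<1/9$, then for every $\rho>0$ some solution is not quenched. In particular $\rho^*(f,\nu)=\infty$.
\end{itemize}
\end{tm}

\begin{rk}
\begin{itemize}
\item[(1)] In part (1) the initial temperature may have any width and any number of bumps. The threshold $1/9$ depends neither on the viscosity nor on the strength of the reaction.

\item[(2)] The leading edge of the flame can be handled by barriers, since more heat gives more velocity and more velocity carries heat further. At the trailing edge the feedback has the opposite sign, and $T$ must be compared with $u$ directly. When $\nu=1$ the maximum principle gives $u\le\rho tT$, but this argument fails when $\nu\ne1$. Our substitute is Proposition \ref{prop-newton}. It says that a backward diffusion, conditioned to stay above or below a given temperature, accelerates accordingly, up to an error controlled by the entropy of the conditioning.

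\item[(3)] The proof of Proposition \ref{prop-newton} has two ingredients. The first is that a one-sided exponential average of $u$ satisfies an equation whose commutator has a sign. This is related to the K\'arm\'an--Howarth--Monin identities for Burgers' equation in \cite{GJO}. The second is that the same commutator pays for shifting the path, which shows that $T$ is nearly constant beside it. This step adapts the coupling by change of measure of \cite{ATW}, and plays the role of the local-in-time Harnack inequality of \cite{BHR}.

\item[(4)] We do not treat the borderline case $\theta=1/9$, nor the weak gravity regime when $\theta>1/9$. We also do not prove convergence to a wave profile inside the flame.
\end{itemize}
\end{rk}

\subsection{A formal computation and physical indications}

The following heuristic explains the number $1/9$. It uses the fan--flame--shock ansatz of \cite{CRRV}, for which we claim no novelty, and it is not part of the proofs.

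Suppose that the trailing edge of the flame moves with fluid of temperature $k$, so that it lies at $k\rho t^2/2$. Fluid that leaves this edge burns and then accelerates at rate $\rho$. This produces the velocity $u=\rho tF_k(x/\rho t^2)$ in the burning zone. The zone ends in a shock at $x=\xi\rho t^2$, which moves at half the velocity behind it. This gives $F_k(\xi)=4\xi$, and by \eqref{algebra} a solution with $\xi\ge k/2$ exists only if $k\le1/9$. One expects $k\le\theta$ in general. One also expects $k\approx\theta$ under strong gravity, because stretching then keeps the flame from advancing into colder fluid. Lemmas \ref{lem-cold} and \ref{lem-hot} make these two expectations rigorous.

\medskip

Section 2 collects preliminary estimates. Section 3 proves the law of acceleration and applies it to the trailing edge. Theorem \ref{thm-lower} is proved in Section 4, Theorem \ref{thm-upper} in Section 5, and Theorem \ref{thm-critical} in Section 6.

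\section{Preliminary}

\subsection{Normalization and exponential bounds}

The functions $T(\rho^{-2/3}t,\rho^{-1/3}x)$ and $\rho^{-1/3}u(\rho^{-2/3}t,\rho^{-1/3}x)$ solve \eqref{main} with gravity $1$ and reaction $\rho^{-2/3}f$. This change preserves $\theta$, $\nu$ and the ratio $x/(\rho t^2)$. From now on we therefore take
\[
\rho=1,
\]
and \emph{strong gravity means small $\Lambda$}.

By standard parabolic theory \cite{LSU}, the problem has a unique global solution that is bounded on bounded time intervals, and
\[
0\le T\le1,\qquad 0\le u\le t.
\]
On each strip $[t_0,t_1]\times\R$ with $t_0>0$, the first derivatives and the second space derivatives of $T$ and $u$ are bounded and H\"older continuous. Also, $T>0$ for $t>0$ unless $T_0=0$ a.e. We write
\[
\cP:=\partial_t+u\partial_x-\partial_x^2,\qquad \cN w:=w_t+ww_x-\nu w_{xx},
\]
so that $\cP T=f(T)$ and $\cN u=T$. For $\mu>0$ put
\[
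B_\mu^+(t,x):=e^{-\mu(x-t^2/2)+(1+\nu)\mu^2t},\qquad B^-(t,x):=e^{x+(1+\nu)t}.
\]

\begin{lem}\label{lem-exp}
\begin{itemize}
\item[(1)] If $T_0$ vanishes outside $[-x_0,x_0]$, then for all $\mu>0$ and $t>0$,
\[
\max\{T,\,u/t\}\le e^{\Lambda t}\min\big\{B_\mu^+(t,x-x_0),\ B^-(t,x+x_0)\big\}.
\]
In particular, $u\to0$ as $|x|\to\infty$, locally uniformly in $t\ge0$.
\item[(2)] If $T_0=1$ on $[0,L]$, then $\max\{1-T,\ 1-u/t\}\le B_1^+(t,x)+B^-(t,x-L)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\cP_\nu:=\partial_t+u\partial_x-\nu\partial_x^2$. Since $0\le u\le t$, all translates in $x$ of $B_\mu^+$ and $B^-$ are supersolutions for both $\cP$ and $\cP_\nu$. Part (1) follows by comparison from $\cP T\le\Lambda T$ and $\cP_\nu u=T$. Part (2) follows from $\cP(1-T)\le0$ and $\cP_\nu(t-u)=1-T$.
\end{proof}

\subsection{A one-sided gradient bound}

The next lemma is an estimate of Oleinik type. We prove it by doubling variables as in \cite{IL}.

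\begin{lem}\label{lem-oleinik}
There is $R=R(\nu)$ such that $u_x\le R$ on $(0,\infty)\times\R$.
\end{lem}

\begin{proof}
Let $\omega(h)=2R(\sqrt{1+h}-1)$ with $R>\max\{1,8/\nu\}$. Then $-2\nu\omega''>1$ for $0\le h\le3$, and $\omega\omega'>1$ for $h\ge3$. Thus $\omega\omega'-2\nu\omega''>1$ for all $h\ge0$.

Suppose that $u(t,x)-u(t,y)-\omega(x-y)$ has a positive supremum over $0\le t\le t_0$, $x\ge y$. Since $u$ decays at infinity and $\omega(\infty)=\infty$, the supremum is attained at a point with $t>0$ and $x>y$. At this point
\[
u_x(t,x)=u_x(t,y)=\omega',\qquad u_{xx}(t,x)-u_{xx}(t,y)\le2\omega''.
\]
Therefore
\[
0\le u_t(t,x)-u_t(t,y)\le-\omega\omega'+2\nu\omega''+1<0,
\]
a contradiction. So $u(t,x)-u(t,y)\le\omega(x-y)$ for $x\ge y$, and $u_x\le\omega'(0)=R$.
\end{proof}

\subsection{Conditioned backward diffusions}\label{sec-diff}

Fix $t\ge2$ and $x\in\R$. Let $\PP$ be the law of the solution of
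\[
dY_\tau=-u(t-\tau,Y_\tau)\,d\tau+\sqrt2\,dW_\tau,\qquad Y_0=x,\qquad 0\le\tau\le t-1 .
\]
We index the path by physical time, writing $X_s:=Y_{t-s}$ for $s\in[1,t]$. Let $\cF_s$ be the $\sigma$-algebra generated by $(X_{s'})_{s\le s'\le t}$. For an event $A\in\cF_1$ with $\PP(A)>0$, put
\[
\QQ:=\PP(\,\cdot\,|A),\qquad H:=-\log\PP(A).
\]
Then $H$ is the relative entropy of $\QQ$ with respect to $\PP$. The symbol $\E$ denotes expectation under $\QQ$.

We use F\"ollmer's form of the Girsanov theorem \cite{Fol}; see also \cite{Leh}. It gives an adapted process $b$ and a $\QQ$-Brownian motion $\widetilde W$ such that
\begin{equation}\label{follmer}
dY_\tau=-\big(u(t-\tau,Y_\tau)+b_{t-\tau}\big)d\tau+\sqrt2\,d\widetilde W_\tau,\qquad \int_1^t\E\,b_s^2\,ds=4H .
\end{equation}
Inside expectations, functions are evaluated at $(s,X_s)$ unless stated otherwise. If $g\in C^{1,2}$ has bounded derivatives, It\^o's formula shows that $s\mapsto\E g$ is absolutely continuous, with
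\begin{equation}\label{ito}
\frac{d}{ds}\E\,g=\E\,[\cP g+bg_x].
\end{equation}

For $s\in[2,t]$, let $\Pi_s\varphi$ be the value at time $s$ of the bounded solution of $\cP g=0$ with $g(s-1,\cdot)=\varphi$. The operator $\Pi_s$ is positive and preserves constants. The following lemma is the elementary half of the Bou\'e--Dupuis formula \cite{BD}.

\begin{lem}\label{lem-entropy}
Let $s\in[2,t]$. Suppose that under $\QQ$,
\[
dZ_\tau=-\big(u(s-\tau,Z_\tau)+\beta_\tau\big)d\tau+\sqrt2\,d\widetilde W_{t-s+\tau},\qquad Z_0=X_s,\qquad 0\le\tau\le1,
\]
where $\beta$ is adapted and $\E\int_0^1\beta^2<\infty$. Let $\varphi\in C_b^2(\R)$, possibly depending on $X_s$. Then
\[
\E[\varphi(Z_1)\,|\,\cF_s]\le\log(\Pi_se^{\varphi})(X_s)+\frac14\,\E\Big[\int_0^1\beta_\tau^2\,d\tau\,\Big|\,\cF_s\Big].
\]
\end{lem}

\begin{proof}
Let $\cP g=0$ with $g(s-1,\cdot)=e^\varphi$, and put $\phi=\log g$. Then $\cP\phi=\phi_x^2$. Hence the drift of $\phi(s-\tau,Z_\tau)$ is $-\phi_x^2-\beta\phi_x\le\beta^2/4$. Integrate over $[0,1]$ and take the conditional expectation.
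\end{proof}

\section{Acceleration of conditioned paths}

\subsection{The law of acceleration}

In the setting of subsection \ref{sec-diff}, define the cost of the conditioning by
\[
\cE:=1+H+\int_1^t\E f(T)\,ds .
\]

\begin{prop}\label{prop-newton}
For every $\eta\in(0,1)$ there is $C=C(\eta,\nu)$ with the following property. Let $k\in[0,1]$ and $j\in\{1,-1\}$. Suppose that on the event $A$,
\[
j\,\big(T(s,X_s)-k\big)\ge0\qquad\text{for all }s\in[1,t].
\]
Then
\[
j\Big(x-\E X_1-\frac{kt^2}{2}\Big)\ge-\eta t^2-Ct\,\cE .
\]
\end{prop}

\begin{proof}
In Steps 1--3, $C_\nu$ denotes constants that depend only on $\nu$.

\smallskip
\noindent{\bf Step 1.} We show that
\begin{equation}\label{stretch}
\int_1^t\E|u_x|\,ds\le C_\nu(t+H).
\end{equation}

Let $\cP g=0$ for $s>1$, with $g(1,y)=y$. Then $|g(s,y)-y|\le s^2/2$. On a backward parabolic cylinder of radius $1/t$ at $(t,x)$, the drift is bounded by $t$. The scaled interior gradient estimate therefore gives $g_x(t,x)\le C_\nu t^3$.

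The function $J=g_x$ solves $\cP J=-u_xJ$ with $J(1,\cdot)=1$. By the Feynman--Kac formula and Jensen's inequality,
\[
C_\nu t^3\ge J(t,x)=\E_{\PP}\exp\Big(-\int_1^tu_x\,ds\Big)\ge e^{-H}\exp\Big(-\int_1^t\E u_x\,ds\Big).
\]
Thus $-\int_1^t\E u_x\,ds\le H+C_\nu t$. Since $|u_x|\le2R-u_x$ by Lemma \ref{lem-oleinik}, we obtain \eqref{stretch}.

\smallskip
\noindent{\bf Step 2.} We derive an inequality for a one-sided average of $u$.

Let $\ell\ge1$, and let $\pi(dr)=\ell^{-1}e^{-r/\ell}dr$ on $(0,\infty)$. Define
\[
\bar g(s,y):=\int g(s,y-jr)\,\pi(dr),\qquad
\Psi(s,y):=\int\big(u(s,y-jr)-u(s,y)\big)^2\,\pi(dr).
\]
Then $\bar g_x=j(g-\bar g)/\ell$ and $(u-\bar u)^2\le\Psi$. Averaging the equation for $u$ gives
\[
\bar u_t+u\bar u_x-\nu\bar u_{xx}
=\bar T-\frac{j}{2\ell}\big(u^2-\overline{u^2}\big)+\frac j\ell\,u(u-\bar u)
=\bar T+\frac{j\Psi}{2\ell}.
\]
Since $j\bar u_{xx}=u_x/\ell-j(u-\bar u)/\ell^2$, Young's inequality yields
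\begin{align*}
j(\cP\bar u+b\bar u_x)
&=j\bar T+\frac{\Psi}{2\ell}+(\nu-1)\Big(\frac{u_x}{\ell}-\frac{j(u-\bar u)}{\ell^2}\Big)+\frac{b(u-\bar u)}{\ell}\\
&\ge j\bar T+\frac{\Psi}{4\ell}-\frac{|\nu-1||u_x|}{\ell}-\frac{2(\nu-1)^2}{\ell^3}-\frac{2b^2}{\ell}.
\end{align*}
Put $m(s):=\E\bar u(s,X_s)\in[0,s]$. By \eqref{follmer}, \eqref{ito} and \eqref{stretch},
\begin{equation}\label{momentum}
j\big(m(s)-m(1)\big)\ge\int_1^s\E\Big[j\bar T+\frac{\Psi}{4\ell}\Big]ds'-\frac{C_\nu(t+H)}{\ell},\qquad 1\le s\le t .
\end{equation}
Taking $s=t$ and using $0\le\bar T\le1$, we find
\begin{equation}\label{commutator}
\int_1^t\E\Psi\,ds\le C_\nu\,\ell\,(t+H).
\end{equation}

\smallskip
\noindent{\bf Step 3.} We show that for every $M\ge1$,
\begin{equation}\label{flat}
\int_2^t\E\big(\bar T(s-1,X_{s-1})-T(s,X_s)\big)^2ds\le C_\nu\Big(\frac{\ell^2(t+H)}{M}+e^M\cE\Big).
\end{equation}

First, apply \eqref{ito} to $T^2/2$. Since $\cP(T^2/2)=Tf(T)-T_x^2$ and $|bTT_x|\le(b^2+T_x^2)/2$,
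\[
\int_1^t\E T_x^2\,ds\le1+2\int_1^t\E f(T)\,ds+4H\le4\cE .
\]
For $s\in[2,t]$, let
\[
\psi_s(z):=\big(T(s-1,z)-T(s,X_s)\big)^2\in[0,1].
\]
By It\^o's formula, $T(s-1,X_{s-1})-T(s,X_s)=I_1+I_2$, where
\[
I_1=-\int_{s-1}^s\big(f(T)+bT_x\big)ds',\qquad \E I_2^2=2\int_{s-1}^s\E T_x^2\,ds'.
\]
As $|I_1+I_2|\le1$, we have $(I_1+I_2)^2\le2|I_1|+I_2^2$. Hence
\[
\int_2^t\E\psi_s(X_{s-1})\,ds\le\int_1^t\E\big[2f(T)+b^2+3T_x^2\big]ds\le18\,\cE .
\]

Next, apply Lemma \ref{lem-entropy} with $Z_\tau=X_{s-\tau}$ and $\varphi=-\psi_s$. Since $e^{-\psi_s}\le1-\psi_s/2$, we have $\log\Pi_se^{-\psi_s}\le-\frac12\Pi_s\psi_s$. Therefore
\begin{equation}\label{variance}
\int_2^t\E(\Pi_s\psi_s)(X_s)\,ds\le2\int_2^t\E\psi_s(X_{s-1})\,ds+2H\le38\,\cE .
\end{equation}

Now fix $r>0$ and apply Lemma \ref{lem-entropy} to the shifted path $Z_\tau=X_{s-\tau}-jr\tau^{2/3}$, with $\varphi=M\psi_s$. For this path,
\[
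\beta_\tau=b_{s-\tau}+\tfrac23jr\tau^{-1/3}+u(s-\tau,X_{s-\tau})-u(s-\tau,Z_\tau).
\]
Since $e^{M\psi_s}\le1+e^M\psi_s$, we get
\begin{equation}\label{shift}
M\,\E\psi_s(X_{s-1}-jr)\le e^M\,\E(\Pi_s\psi_s)(X_s)+\frac14\int_0^1\E\beta_\tau^2\,d\tau .
\end{equation}
For $\tau\le1$, the image of $\pi$ under $r\mapsto r\tau^{2/3}$ is at most $\tau^{-2/3}\pi$. Consequently
\[
\int\beta_\tau^2\,\pi(dr)\le3b_{s-\tau}^2+3\tau^{-2/3}\big(\ell^2+\Psi(s-\tau,X_{s-\tau})\big).
\]
Integrate \eqref{shift} against $\pi(dr)\,ds$, and use \eqref{follmer}, \eqref{commutator} and \eqref{variance}. This gives
\[
M\int_2^t\!\!\int\E\psi_s(X_{s-1}-jr)\,\pi(dr)\,ds\le C_\nu\big(e^M\cE+\ell^2(t+H)\big).
\]
Jensen's inequality in $r$ now yields \eqref{flat}.

\smallskip
\noindent{\bf Step 4.} We conclude.

Choose $\ell$ so that $C_\nu/\ell\le\eta$ in \eqref{momentum}. Then choose $M$ so that $C_\nu\ell^2/M\le\eta^2$ in \eqref{flat}. From here on, $C=C(\eta,\nu)$.

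By the hypothesis, for $2\le s\le t$ and $\QQ$-almost surely,
\[
j\big(\bar T(s-1,X_{s-1})-k\big)\ge-\eta-\eta^{-1}\big(\bar T(s-1,X_{s-1})-T(s,X_s)\big)^2 .
\]
On the remaining time interval $[t-1,t]$ we use $j(\bar T-k)\ge-1$. Inserting these bounds and \eqref{flat} into \eqref{momentum}, we obtain
\[
j\big(m(s)-ks\big)\ge-3\eta t-C\cE,\qquad 1\le s\le t .
\]
Finally, \eqref{ito} with $g(s,y)=y$ gives
\[
x-\E X_1=\int_1^tm(s)\,ds+\int_1^t\E[u-\bar u+b]\,ds .
\]
The last integral is at most $\int_1^t\E[1+\Psi+b^2]\,ds\le C(t+H)$ in absolute value. Hence
\[
j\Big(x-\E X_1-\frac{kt^2}{2}\Big)\ge-3\eta t^2-Ct\,\cE .
\]
Replacing $\eta$ by $\eta/3$ finishes the proof.
\end{proof}

\subsection{The trailing edge of the flame}

The first consequence holds for any gravity. It says that cool fluid behind the flame cannot have gone far.

\begin{lem}\label{lem-cold}
Let $0<k_1<k<1$ and $\eta\in(0,1)$. There is $C=C(k_1,k,\eta,\nu)$ with the following property. Let $t\ge2$, and let $\gamma:[1,t]\to\R$ be continuous with $T(s,\gamma(s))\ge k$ for all $s$. If $x<\gamma(t)$ and $T(t,x)\le k_1$, then
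\[
x\le\gamma(1)+(k/2+\eta)t^2+Ct .
\]
\end{lem}

\begin{proof}
Under $\PP$, the process
\[
T(t-\tau,Y_\tau)+\int_0^\tau f\big(T(t-\tau',Y_{\tau'})\big)\,d\tau'
\]
is a martingale. So $T(t-\tau,Y_\tau)$ is a nonnegative supermartingale, and $\E_\PP\int_1^tf(T)\,ds\le1$.

Let $A=\{T(s,X_s)<k\text{ for all }s\in[1,t]\}$. The maximal inequality gives $\PP(A)\ge1-k_1/k$. Hence $\cE$ is bounded in terms of $k_1$ and $k$. On $A$ the path never meets $\gamma$, so $X_1<\gamma(1)$. Now apply Proposition \ref{prop-newton} with $j=-1$.
\end{proof}

The second consequence says that, under strong gravity, hot fluid must have gone far.

\begin{lem}\label{lem-hot}
Let $k,\eta>0$ with $k+\eta\le\theta$. There is $\Lambda_0=\Lambda_0(\eta,\nu)>0$ such that, if $\Lambda\le\Lambda_0$, every solution satisfies
\begin{equation}\label{H1}
T(t,x)\le k+\eta\qquad\text{for all }t>0,\ \ x\le\Gamma(t):=kt^2/2-C_0(1+t),
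\end{equation}
with some $C_0>0$ depending on the solution.
\end{lem}

\begin{proof}
For $t\le2$ this follows from Lemma \ref{lem-exp}(1) if $C_0$ is large. Let $t\ge2$ and $T(t,x)>k+\eta$. Put $k_1=k+\eta/2$ and
\[
A=\{T(s,X_s)>k_1\text{ for all }s\in[1,t]\}.
\]
Since $k_1\le\theta$, we have $f(T)\le\Lambda(T-k_1)$ whenever $T\ge k_1$. Thus $e^{\Lambda\tau}(T(t-\tau,Y_\tau)-k_1)$, stopped when it first vanishes, is a $\PP$-submartingale. It follows that $\eta/2\le e^{\Lambda t}\PP(A)$. Since also $f\le\Lambda$,
\[
\cE\le1+\log(2/\eta)+2\Lambda t .
\]

On $A$ we have $T(1,X_1)>k_1$. By Lemma \ref{lem-exp}(1), $X_1\ge-C_1$ for some $C_1$ independent of $(t,x)$. Apply Proposition \ref{prop-newton} with $j=1$, level $k_1$, and $\eta/8$ in place of $\eta$. With $C=C(\eta,\nu)$, it gives
\[
x\ge-C_1+\Big(\frac k2+\frac\eta8-2C\Lambda\Big)t^2-C\big(1+\log(2/\eta)\big)t .
\]
Take $\Lambda_0=\eta/(16C)$. Then $x>\Gamma(t)$ if $C_0$ is large enough.
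\end{proof}

\section{Lower bound of the burning zone}

In this section and the next, $\sigma(z):=(1+e^{-z})^{-1}$. It satisfies $\sigma'=\sigma(1-\sigma)$ and $\sigma''=\sigma'(1-2\sigma)$.

\subsection{A self-similar profile}

For a function $F(\xi)$, write
\[
G[F]:=F+(F-2\xi)F'.
\]
This is the leading term of $\cN$ applied to $tF(x/t^2)$.

\begin{lem}\label{lem-profile}
Let $\theta<1/9$, and let $\eps>0$ be small. There are constants $\eta\in(0,\eps)$ and $\delta,D,p,k_1,k,\xi_0,\xi_1>0$ with
\[
\theta<k_1<k<1-\eta,\qquad \frac k2<\xi_0<\xi_1<\frac\theta2+\eps<\xi^*(\theta)-\eps<p-2\delta,\qquad p+\delta<\frac12,
\]
and a smooth function $F$ on $[\xi_1,p+\delta]$, such that:
\begin{itemize}
\item[(a)] $F(\xi_1)<0$ and $\max F<\min\{1,D\}$;
\item[(b)] $G[F]<1-\eta$ on $[\xi_1,p-2\delta]$, and $G[F]<0$ on $[p-2\delta,p+\delta]$;
\item[(c)] $F>2p+D/2$ on $[p-2\delta,p+\delta]$.
\end{itemize}
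\end{lem}

\begin{proof}
By \eqref{algebra} and the continuity of $\xi^*$, we can choose $\kappa\in(\theta,1/9)$ with $\kappa<\theta+\eps$, and $p\in(\xi^*(\theta)-\eps/2,1/8)$, such that $F_\kappa(p)>4p$. Choose $k_1<k$ in $(\theta,\kappa)$, and $\xi_0<\xi_1$ in $(k/2,\kappa/2)$.

Let $\widehat F(\xi)=\kappa+a\sqrt{\xi-\kappa/2}$, where $a$ is slightly smaller than $\sqrt{2(1-\kappa)}$, so that $\widehat F(p)>4p$. Direct computation gives $G[\widehat F]=\kappa+a^2/2<1$. Fix $\eta\in(0,\eps)$ with $\kappa+a^2/2<1-\eta$.

To the left of a point slightly larger than $\kappa/2$, replace $\widehat F$ by its tangent line at that point. The slope $q$ of this line can be made as large as we like, so we may assume that $q>1$ and $\widehat F(\xi_1)<0$. Along the line, $G[\widehat F]$ has derivative $q(q-1)>0$. So the modified $\widehat F$ is $C^1$ and increasing, and it satisfies $G[\widehat F]\le\kappa+a^2/2$.

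Now put
\[
\varphi(\xi)=\frac{(\xi-p+3\delta)_+^2}{2\delta p},\qquad F=\widehat F-\varphi,\qquad D=\widehat F(p+\delta)+\delta .
\]
On $[p-3\delta,p+\delta]$ we have $0\le\varphi\le8\delta/p$. So as $\delta\to0$, both $D$ and the values of $F$ on this interval tend to $\widehat F(p)>4p$. For small $\delta$ this gives (c), as well as $F-2\xi\ge p$ on $[p-3\delta,p+\delta]$. Property (a) holds because $\widehat F(p+\delta)<F_\kappa(1/2)=1$.

Finally,
\[
G[F]=G[\widehat F]-\varphi(1+\widehat F')-(F-2\xi)\varphi',
\]
and $\varphi'\ge1/p$ on $[p-2\delta,p+\delta]$. This gives (b). Properties (a)--(c) are stable under small $C^1$ perturbations, so we may take $F$ smooth.
\end{proof}

\subsection{Proof of Theorem \ref{thm-lower}}

Take the constants and the function $F$ from Lemma \ref{lem-profile}. Fix a smooth function $h$ on $[\xi_0,p-\delta]$ such that:
\begin{itemize}
\item $h(\xi_0)=k_1$, and $h$ is nondecreasing on $[\xi_0,\xi_1]$;
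\item $h=1-\eta$ on $[\xi_1,p-2\delta]$;
\item $h'<0$ on $(p-2\delta,p-\delta]$, and $h(p-\delta)=0$.
\end{itemize}
Let $t_1$ be large, depending only on these choices, $f$ and $\nu$. Let $L=3t_1^2$. For $t\ge t_1$ define
\[
\xi=\frac{x-t_1^2}{t^2},\qquad z=\frac{Dt^3(\xi-p)}{2\nu},\qquad w(t,x)=t\big(F(\xi)-D\sigma(z)\big).
\]
Direct computation gives
\begin{equation}\label{Nlower}
\cN w=G[F]-\frac{\nu F''}{t^3}-D\big((1+F')\sigma+z\sigma'\big)-\frac{D^2t^3}{2\nu}\,\sigma'\Big(F-2p-\frac D2\Big).
\end{equation}
We claim that for all $t\ge t_1$,
\begin{equation}\label{claim}
T>h(\xi)\ \text{ for }\xi\in[\xi_0,p-\delta],\qquad u>w\ \text{ for }\xi\in[\xi_1,p+\delta].
\end{equation}
The theorem follows from this claim. Indeed, it gives $T>1-\eps$ for $\xi\in[\xi_1,p-2\delta]$, and for large $t$ this set contains the interval in the theorem.

By Lemma \ref{lem-exp}(2),
\begin{equation}\label{start}
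\min\{T,\,u/t\}\ge1-2e^{-t_1^2/2+(1+\nu)t_1}\qquad\text{for }0<t\le t_1,\ \ t_1^2\le x\le2t_1^2 .
\end{equation}
Since $\max h<1$ and $\max F<1$, \eqref{claim} holds at $t=t_1$. Suppose that it first fails at a time $t>t_1$. Then both inequalities hold in the weak sense on $[t_1,t]$, and one of them is an equality at some point $(t,x)$. Below, $c$ and $C$ are positive constants independent of $t_1$ and $t$.

\smallskip
\noindent{\bf Case 1:} $T=h(\xi)$ at $(t,x)$. Since $T>0$, we have $\xi\ne p-\delta$.

Suppose that $\xi=\xi_0$, so that $T(t,x)=k_1$. Along the curve $\gamma(s)=t_1^2+\xi_1s^2$ we have $T\ge1-\eta>k$ for all $s\in[1,t]$. This follows from \eqref{start} for $s\le t_1$, and from the choice of $t$ for $s\ge t_1$. Apply Lemma \ref{lem-cold} with $\eta'=(\xi_0-k/2)/2$ in place of $\eta$. It gives
\[
\xi_0t^2\le\xi_1+(k/2+\eta')t^2+Ct,
\]
which is false if $t_1$ is large.

So $\xi$ is an interior point. There $\cP(T-h(\xi))\le0$, that is,
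\begin{equation}\label{touchT}
f(h)\le\Big(\frac ut-2\xi\Big)\frac{h'}{t}-\frac{h''}{t^4}.
\end{equation}
If $h(\xi)\ge k_1$, the left side is at least $\min_{[k_1,1-\eta]}f>0$, while the right side is at most $C/t$. This is impossible for large $t_1$.

If $h(\xi)<k_1$, then $\xi\in(p-2\delta,p-\delta)$ and $h'(\xi)\le-c$. Also $z<0$, so (c) gives
\[
u/t\ge F-D/2>2p>2\xi+2\delta.
\]
The right side of \eqref{touchT} is then negative for large $t_1$, again a contradiction.

\smallskip
\noindent{\bf Case 2:} $u=w$ at $(t,x)$. Then $w\ge0$ there. By (a), $\xi\ne\xi_1$ and $\sigma(z)\le\max F/D<1$. Thus $z\le z_0$ for a constant $z_0$, and $\xi<p+\delta$ if $t_1$ is large. So $\xi$ is an interior point, and
\[
T=\cN u\le\cN w\qquad\text{at }(t,x).
\]

If $\xi\le p-2\delta$, then $z\le-ct^3$. By \eqref{Nlower} and (b), $\cN w<1-\eta\le T$ for large $t_1$, a contradiction.

If $\xi\ge p-2\delta$, then \eqref{Nlower}, (b) and (c) give
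\[
\cN w\le-c+Ct^{-3}+C(1+|z|)e^{z}-ct^3\sigma'(z).
\]
Choose $z_1$ so that $C(1+|z|)e^z\le c/2$ for $z\le-z_1$. On $[-z_1,z_0]$ the last term dominates when $t_1$ is large. In both ranges $\cN w<0\le T$, a contradiction.

This proves \eqref{claim}, and hence Theorem \ref{thm-lower}.\qed

\section{Upper bound of the burning zone}

\subsection{Position of the shock}

We show that a bound on the trailing edge forces a bound on the leading edge.

\begin{prop}\label{prop-shock}
Let $k\in[0,1)$, $\eta>0$ and $\xi_0\in(0,1)$. Suppose that \eqref{H1} holds for some $C_0>0$, and that
\begin{equation}\label{H2}
F_k(\xi)+9\eta\le4\xi\qquad\text{for all }\xi\in[\xi_0,1].
\end{equation}
Then
\[
\lim_{t\to\infty}\ \sup_{x\ge\xi_0t^2+1}T(t,x)=0 .
\]
\end{prop}

\begin{proof}
Note that \eqref{H2} implies $\eta\le4/9$.

\smallskip
\noindent{\bf Step 1.} We bound $u$ by a ramp.

Let $a=\sqrt{2(1-k)}$, and define $g(y)=ae^{y/2}$ for $y\le0$ and $g(y)=a\sqrt{1+y}$ for $y\ge0$. Then $g\in C^{1,1}$, $g'>0$ and $g''\le g'$. Moreover $gg'=1-k$ for $y\ge0$. Put
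\[
U(t,x):=(k+\eta)t+\nu+g(x-\Gamma(t)).
\]
By \eqref{H1},
\[
\cN U=k+\eta+(\eta t+\nu+C_0+g)g'-\nu g''\ge k+\eta+gg'\ge T .
\]
Since $U_x$ is bounded and $U(0,\cdot)>0$, the comparison principle gives $u\le U$. As $U$ is increasing in $x$, we conclude that for all large $t$,
\begin{equation}\label{ramp}
u(t,x)\le\big(F_k(\xi)+2\eta\big)t\qquad\text{whenever }\xi\in[\xi_0,1]\text{ and }x\le\xi t^2 .
\end{equation}

\smallskip
\noindent{\bf Step 2.} We set up a viscous shock.

Let $K=e^{(1-\xi_0)/\eta}$, and let $t_1$ be large. For $t\in[t_1,Kt_1]$ define
\[
\xi(t)=1-\eta\log(t/t_1)\in[\xi_0,1],\qquad S(t)=\xi(t)t^2,\qquad D(t)=(4\xi(t)-8\eta)t,
\]
and
\[
z=\frac{D(x-S)}{2\nu},\qquad w(t,x)=2\eta t+D\big(1-\sigma(z)\big).
\]
Then $\eta t\le D\le4t$, $|D'|\le4$, and $S'-2\eta t-D/2=\eta t$. Direct computation gives
\begin{equation}\label{Nupper}
\cN w=2\eta+D'\big(1-\sigma-z\sigma'\big)+\frac{\eta tD^2}{2\nu}\,\sigma' .
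\end{equation}

Put $\mu=\eta t_1/(2+2\nu)$. By Lemma \ref{lem-exp}(1), if $t_1$ is large then
\begin{equation}\label{start2}
\max\{T,\,u/t_1\}\le\eta\,e^{-\mu(x-t_1^2)}\qquad\text{at }t=t_1,\ \text{ for }x\ge t_1^2=S(t_1).
\end{equation}
For $x\le t_1^2$ we have $w(t_1,x)\ge(2-2\eta)t_1>t_1$. Hence $u<w$ on $\R$ at $t=t_1$.

Suppose that $u\le w$ on $[t_1,t_2]\times\R$, where $t_2\le Kt_1$. For $x\ge S$ we then have $u\le2\eta t+D/2=S'-\eta t$. So for large $t_1$,
\[
\cP e^{-\mu(x-S)}\ge(\mu\eta t-\mu^2)e^{-\mu(x-S)}\ge\Lambda e^{-\mu(x-S)}\qquad\text{for }x\ge S.
\]
By \eqref{start2} and comparison in the region $x\ge S(t)$,
\begin{equation}\label{Tahead}
T(t,x)\le e^{-\mu(x-S(t))}\qquad\text{for }t\in[t_1,t_2],\ x\ge S(t).
\end{equation}

\smallskip
\noindent{\bf Step 3.} We show that $u<w$ on $[t_1,Kt_1]\times\R$.

Suppose not. Since $w\ge2\eta t$ and $u$ decays at infinity, there is a first time $t$ at which $u=w$ at some point $x$. There $\cN w\le\cN u=T$, and \eqref{Tahead} holds with $t_2=t$.

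If $z\le0$, then \eqref{ramp} and \eqref{H2} give $w=u\le2\eta t+D-\eta t$. Hence $\sigma(z)\ge\eta/4$. In all cases, therefore, $z\ge-\log(4/\eta)$.

We have $\mu/D\ge\eta/(8(1+\nu)K)$. So there is $z_1>0$, independent of $t_1$, such that for $z\ge z_1$,
\[
T\le e^{-2\nu\mu z/D}\le\eta,\qquad 4\,|1-\sigma-z\sigma'|\le\eta/2 .
\]
For $z\ge z_1$, \eqref{Nupper} thus gives $\cN w>\eta\ge T$. For $-\log(4/\eta)\le z\le z_1$, the last term in \eqref{Nupper} is at least a positive constant times $t_1^3$, and the other terms are bounded. So $\cN w>1\ge T$ if $t_1$ is large. Both cases contradict $\cN w\le T$.

Consequently \eqref{Tahead} holds up to $t=Kt_1$, when $S=\xi_0t^2$. At that time $T\le e^{-\mu}$ for $x\ge\xi_0t^2+1$. Since $t_1$ is an arbitrary large number and $\mu\to\infty$ as $t_1\to\infty$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm-upper}}

We may assume that $\eps<1/2$.

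(1) Take $k=0$ and $\xi_0=1/8+\eps/2$. By \eqref{algebra}, condition \eqref{H2} holds for some small $\eta>0$. By Lemma \ref{lem-exp}(1), condition \eqref{H1} holds with a large $C_0$, whatever the value of $\Lambda$. Now apply Proposition \ref{prop-shock}.

(2) Take $\xi_0=\xi^*(\theta)+\eps/2$. Choose $k\in(0,\theta)$ so close to $\theta$ that $k>\theta-\eps$ and $\xi^*(k)<\xi_0$. By \eqref{algebra}, condition \eqref{H2} holds for some $\eta\in(0,\theta-k]$.

After the normalization of subsection 2.1, the reaction has Lipschitz constant $\rho^{-2/3}\Lambda$. So Lemma \ref{lem-hot} gives \eqref{H1} as soon as $\rho\ge(\Lambda/\Lambda_0)^{3/2}$. The first assertion follows because $\Gamma(t)>(\theta/2-\eps)t^2$ for large $t$. The second follows from Proposition \ref{prop-shock}.\qed

\section{The critical ignition temperature}

\begin{proof}[Proof of Theorem \ref{thm-critical}]
(1) Fix $k\in(1/9,\theta)$, and let $\xi_0=3k/8$, so that $k/4<\xi_0<k/2$. By \eqref{algebra}, condition \eqref{H2} holds for some $\eta\in(0,\theta-k]$. The numbers $k$ and $\eta$ can be chosen to depend only on $\theta$.

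Let $\rho\ge(\Lambda/\Lambda_0(\eta,\nu))^{3/2}$, and consider any solution, normalized as in subsection 2.1. Lemma \ref{lem-hot} gives
\[
T(t,x)\le\theta\qquad\text{for }x\le kt^2/2-C_0(1+t).
\]
Proposition \ref{prop-shock} gives, for all large $t$,
\[
T(t,x)\le\theta\qquad\text{for }x\ge3kt^2/8+1 .
\]
For large $t$ these two half-lines cover $\R$. So the solution is quenched.

(2) Let $\rho>0$. Apply Theorem \ref{thm-lower} with $\eps$ so small that $1-\eps>\theta$ and $\theta/2+\eps<\xi^*(\theta)-\eps$. The solution with $T_0=\mathbf 1_{[0,L]}$ then exceeds $\theta$ somewhere at every large time. So it is not quenched.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHR} J. An, C. Henderson and L. Ryzhik, Pushed, pulled and pushmi-pullyu fronts of the Burgers-FKPP equation, arXiv:2108.07861.

\bibitem{ATW} M. Arnaudon, A. Thalmaier and F.-Y. Wang, Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below, \emph{Bull. Sci. Math.} 130 (2006), 223--233.

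\bibitem{BCR} H. Berestycki, P. Constantin and L. Ryzhik, Non-planar fronts in Boussinesq reactive flows, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 23 (2006), 407--437.

\bibitem{BD} M. Bou\'e and P. Dupuis, A variational representation for certain functionals of Brownian motion, \emph{Ann. Probab.} 26 (1998), 1641--1659.

\bibitem{BHR} E. Bouin, C. Henderson and L. Ryzhik, The Bramson logarithmic delay in the cane toads equations, \emph{Quart. Appl. Math.} 75 (2017), 599--634.

\bibitem{BH} J. J. Bramburger and C. Henderson, The speed of traveling waves in a FKPP-Burgers system, \emph{Arch. Ration. Mech. Anal.} 241 (2021), 643--681.

\bibitem{CKR1} P. Constantin, A. Kiselev and L. Ryzhik, Quenching of flames by fluid advection, \emph{Comm. Pure Appl. Math.} 54 (2001), 1320--1342.

\bibitem{CKR2} P. Constantin, A. Kiselev and L. Ryzhik, Fronts in reactive convection: bounds, stability and instability, \emph{Comm. Pure Appl. Math.} 56 (2003), 1781--1803.

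\bibitem{CRRV} P. Constantin, J.-M. Roquejoffre, L. Ryzhik and N. Vladimirova, Propagation and quenching in a reactive Burgers--Boussinesq system, \emph{Nonlinearity} 21 (2008), 221--271.

\bibitem{FKR} A. Fannjiang, A. Kiselev and L. Ryzhik, Quenching of reaction by cellular flows, \emph{Geom. Funct. Anal.} 16 (2006), 40--69.

\bibitem{Fol} H. F\"ollmer, An entropy approach to the time reversal of diffusion processes, in \emph{Stochastic Differential Systems}, Lect. Notes Control Inf. Sci. 69, Springer, 1985, 156--163.

\bibitem{GJO} M. Goldman, M. Josien and F. Otto, New bounds for the inhomogenous Burgers and the Kuramoto--Sivashinsky equations, \emph{Comm. Partial Differential Equations} 40 (2015), 2237--2265.

\bibitem{Hol} M. Holzer, M. Kearney, S. Molseed, K. Tuttle and D. Wigginton, Pushed fronts in a Fisher-KPP-Burgers system using geometric desingularization, arXiv:2212.06724.

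\bibitem{IL} H. Ishii and P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, \emph{J. Differential Equations} 83 (1990), 26--78.

\bibitem{Kanel} Ya. I. Kanel', Stabilization of the solutions of the equations of combustion theory with finite initial functions, \emph{Mat. Sb.} 65 (1964), 398--413.

\bibitem{KZ} A. Kiselev and A. Zlato\v s, Quenching of combustion by shear flows, \emph{Duke Math. J.} 132 (2006), 49--72.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{Leh} J. Lehec, Representation formula for the entropy and functional inequalities, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 49 (2013), 885--899.

\end{thebibliography}

\end{document}
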